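# The inverse of the intersection form in $H^*(\overline M_{0n})$ and a closed Künneth formula in quantum cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufmann expressed the intersection form of $\overline M_{0n}$ by a product over a tree. We prove a formula of the same kind for every entry of the inverse form. We then give an explicit tree basis whose Gram matrix is a signed permutation matrix for all $n$, and determine the coefficient rings over which such an equivariant basis exists. We also show that the diagonal of $\overline M_{0n}$ is the zero scheme of a section of a vector bundle of rank $n-3$. As an application we obtain closed Künneth formulas in quantum cohomology for any number of factors.

## 0. Introduction

The cohomology ring of the moduli space $\overline M_{0n}$ of stable $n$-pointed rational curves is generated by the boundary divisors [Ke]. The tensor product of cohomological field theories, and with it the quantum cohomology of a product [KM, KMK, B], is governed by the class of the diagonal of $\overline M_{0n}$, that is, by the inverse of the intersection form.

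Kaufmann computed the form itself: the intersection number of two monomials in boundary divisors is zero or a single product over a tree ([K], Theorem 2.5). Building on [Yu], he also gave a basis $\mathcal B_n$ of labelled trees, with an involution $*$ that makes the Gram matrix triangular. For $n\le6$ this involution is Poincaré duality. For $n\ge7$ it is not, and [K] obtains the inverse matrix as a sum over chains in a partial order on $\mathcal B_n$.

A triangular pairing also appears in [T]. The closest later result is due to Li ([L], Theorem 3.2), who found explicit correspondences decomposing the motive of a wonderful compactification. For $\overline M_{0n}$ they yield two different, mutually dual bases, one of which is given by Chern class expressions. Our Proposition 2.5 is the counterpart of that result for $\mathcal B_n$. To our knowledge the following three theorems are new.

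In §2 we show that the inverse form has a product formula, just as the form does.

**Theorem A.** *Let $\mu,\nu\in\mathcal B_n$ have complementary degrees and underlying trees $\sigma,\tau$. The entry $m^{\mu\nu}$ of the inverse Gram matrix vanishes unless $\rho=\sigma\cup\tau$ is a tree and the integers $p_S,q_S$ attached to its flags by (2.1) and (2.5) are nonnegative. In that case*
$$
m^{\mu\nu}=(-1)^{|\sigma|+|\tau|}\prod_{S\in\hat\rho}\frac{d_S!}{p_S!}\ \prod_{S\in\rho}\frac{(-1)^{q_S}}{q_S!}\ \prod_{S\in\sigma\cap\tau}\epsilon_S ,
$$
*where $d_S+3$ is the valency of the vertex $S$ in $\rho$, and $\epsilon_S\in\{0,\pm1\}$ is given by (2.6).*

The notation for trees is explained in §1. The same method extends Kaufmann's theorem from monomials of top degree to monomials of every degree (Corollary 2.7).

In §3 we correct the basis so that $*$ becomes Poincaré duality for all $n$.

**Theorem B.** *Let $R$ be a commutative ring. There is an $\mathbb S_{n-1}$-equivariant basis $(\beta_\mu)_{\mu\in\mathcal B_n}$ of $H^*(\overline M_{0n},R)$ with $\deg\beta_\mu=\deg\mu$ and*
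$$
\langle\beta_\mu,\beta_\nu\rangle=(-1)^{|\tau(\mu)|}\,\delta_{\nu,\mu^*}
$$
*if and only if $2$ is invertible in $R$, or $n$ is even, or $n\le5$. In these cases it is given by the closed formula (3.2) or (3.3).*

Without equivariance we obtain an explicit integral basis with signed permutation Gram matrix for every $n$. The symmetry cannot in general be enlarged to $\mathbb S_n$: this fails for every prime $n\ge5$, even over $\mathbb R$.

In §4 we realize the inverse form geometrically. The model is Beilinson's resolution for projective space [Be]. The general question of which diagonals are such zero schemes is studied in [PSP].

**Theorem C.** *The diagonal in $\overline M_{0n}\times\overline M_{0n}$ is the zero scheme of a section of an explicit vector bundle of rank $n-3$. In particular it has a Koszul resolution, and its class is the part of degree $n-3$ of the single product (4.2).*

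We also give a tree formula for the small diagonal in every power of $\overline M_{0n}$. In §5 we apply these results to Frobenius manifolds.

**Corollary.** *For projective manifolds $V$ and $W$, the potential of the quantum cohomology of $V\times W$ is*
$$
\Phi^{V\times W}(\gamma)=\sum_{n\ge3}\frac1{n!}\sum_{\mu\in\mathcal B_n}(-1)^{|\tau(\mu)|}\big(Y'(\beta_\mu)\otimes Y''(\beta_{\mu^*})\big)(\gamma^{\otimes n}),
$$
*where $Y'$ and $Y''$ are the operadic correlation functions of $V$ and $W$.*

Corollary 5.3 treats any number of factors and performs the summation over $n$.

**0.1 Notation.** The symbol $\subset$ denotes strict inclusion. Varieties are complex and degrees are complex codimensions. We write $\langle\alpha,\beta\rangle=\int\alpha\beta$, and $[x^d]f$ for the coefficient of $x^d$ in $f$. The sum of all monomials of degree $a$ in $y_1,\dots,y_k$ is $h_a(y_1,\dots,y_k)$, with $h_{-1}=0$. Without arguments, $h_a$ means $h_a(x,z)$.

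## §1 Trees and decorated strata

**1.1 Trees.** For a finite set $I$ with $|I|\ge2$, let $X_I$ be the moduli space of stable rational curves marked by $I$ and by one further point, the root. For $\overline M_{0n}$ we take $I=\{1,\dots,n-1\}$ and the root $n$. The boundary divisors $D_S$ are indexed by the sets $S\subset I$ with $|S|\ge2$.

A *tree* is a collection $\tau$ of such sets, any two of which are nested or disjoint. Its vertices are the members of $\hat\tau=\tau\cup\{I\}$. Each $S\in\tau$ also names the edge joining $S$ to its *parent*, the smallest vertex strictly containing $S$. Thus $|\tau|$ is the number of edges. The tail $i\in I$ is attached to the smallest vertex containing $i$, and the root is attached to $I$. We write $d_S+3$, or $d^\tau_S+3$, for the valency of $S$. Counting flags gives
$$
\sum_{T\in\hat\tau,\ T\subseteq S}(d_T+1)=|S|-1\qquad(S\in\hat\tau). \tag{1.1}
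$$

**1.2 Strata.** We use the following standard facts (see [Ke], [KMK], [K]). Boundary divisors meet exactly when they form a tree $\tau$. They then meet transversally, in a stratum
$$
\xi_\tau:X_\tau=\prod_{S\in\hat\tau}\overline M_{0,d_S+3}\hookrightarrow X_I .
$$
Let $x_S$ be the $\psi$-class of the flag at $S$ which points towards the root. For $S\in\tau$, let $z_S$ be *minus* the $\psi$-class of the other flag of the edge $S$. These classes restrict to the classes of the same name on smaller strata, and $\xi_\tau^*D_S=z_S-x_S$ for $S\in\tau$. Finally,
$$
\int_{\overline M_{0,d+3}}\prod_i\psi_i^{p_i}=\frac{d!}{\prod_ip_i!}\qquad\text{if }\sum_ip_i=d. \tag{1.2}
$$

A *decoration* $f$ of $\tau$ consists of polynomials $f_I(x)$ and $f_S(x,z)$ for $S\in\tau$. Put
$$
[\tau;f]=\xi_{\tau*}\Big(f_I(x_I)\prod_{S\in\tau}f_S(x_S,z_S)\Big).
$$
The product $[\sigma;f][\tau;g]$ vanishes if $\sigma\cup\tau$ is not a tree. Otherwise it equals $[\sigma\cup\tau;F]$, where $F_I=f_Ig_I$ and
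$$
F_S=\begin{cases}f_S,&S\in\sigma\setminus\tau,\\ g_S,&S\in\tau\setminus\sigma,\\ (z-x)f_Sg_S,&S\in\sigma\cap\tau.\end{cases} \tag{1.3}
$$

**1.3 Pruning.** Let $S$ be a minimal member of $\tau$. Collapsing $S$ to one element gives a tree $\tau/S$ on a set $I/S$, and $X_\tau=X_S\times X_{\tau/S}$. The class $x_S$ comes from the first factor. All other classes $x_T$, and all classes $z_T$ including $z_S$, come from the second. Hence integration of a decoration over $X_S$ extracts the coefficient of $x_S^{|S|-2}$.

**1.4 Kaufmann's basis.** Let $\mathcal B_n$ be the set of pairs $\mu=(\tau,a)$, where $\tau=\tau(\mu)$ is a tree and the $a_S$ are integers with
$$
0\le a_I\le d_I,\qquad 0\le a_S\le d_S-1\quad(S\in\tau).
$$
In particular $|S|\ge3$ for all $S\in\tau$. We also write $\mu$ for the class $\xi_{\tau*}\prod_{S\in\hat\tau}x_S^{a_S}$. Define $\mu^*=(\tau,a^*)$ by
$$
a_I^*=d_I-a_I,\qquad a_S^*=d_S-1-a_S\quad(S\in\tau).
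$$
Then $\deg\mu+\deg\mu^*=n-3$. Up to signs, these are the basis and the involution of [K], §3. The group $\mathbb S_{n-1}$ acts on $\mathcal B_n$, and the action commutes with $*$.

We shall use that $H^*(\overline M_{0n},\mathbb Z)$ is free of rank $|\mathcal B_n|$ ([Ke], [Yu], and [K], Proposition 3.1.1). Consequently, over any commutative ring, $|\mathcal B_n|$ classes with invertible Gram matrix form a basis.

## §2 The inverse intersection form

**2.1 Definition.** Let $\rho$ be a tree and let $w:\hat\rho\to\mathbb Z_{\ge0}$ be positive on $\rho$, with total sum $n-3$. Put
$$
p_S=|S|-2-\sum_{T\in\rho,\ T\subset S}w(T)\quad(S\in\hat\rho),\qquad q_S=w(S)-1-p_S\quad(S\in\rho). \tag{2.1}
$$
Call $(\rho,w)$ *good* if all these numbers are nonnegative. In that case set
$$
C(\rho,w)=\prod_{S\in\hat\rho}\frac{d_S^\rho!}{p_S!}\prod_{S\in\rho}\frac{(-1)^{q_S}}{q_S!}.
$$

The numbers $p_S,q_S$ are Kaufmann's good multiplicity orientation, and the next lemma is his argument. His Theorem 2.5 is the case $w(I)=0$, $F_S=(z-x)^{w(S)-1}$.

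**2.2 Lemma.** *Let $F_I=x^{w(I)}$, and let $F_S$ be homogeneous of degree $w(S)-1$ for $S\in\rho$. If $(\rho,w)$ is not good, then $\int[\rho;F]=0$. If it is good, then*
$$
\int[\rho;F]=C(\rho,w)\prod_{S\in\rho}[x^{p_S}z^{q_S}]F_S .
$$

**Proof.** A monomial $\prod x_S^{p'_S}\prod z_S^{q'_S}$ of the decoration has nonzero integral exactly when $p'_S+\sum_Tq'_T=d_S$ at every vertex $S$, where $T$ runs over the children of $S$. Sum these equations over the vertices contained in $S$. By (1.1) we obtain the equivalent system $p'_S=p_S$. So at most one monomial contributes, and (1.2) evaluates it. ∎

**2.3 A local pairing.** For polynomials $f,g$ in $x,z$ define
$$
(f,g)_d=[x^d]\,(x-z)fg,
$$
which is a polynomial in $z$. Since $(x-z)h_b=x^{b+1}-z^{b+1}$, we have for $0\le a,b\le d-1$
$$
\begin{aligned}
(x^a,h_b)_d&=\delta_{a+b,d-1},\\
(x^a,x^b)_d&=\delta_{a+b,d-1}-z\,\delta_{a+b,d},\\
(h_a,h_b)_d&=\begin{cases}z^{a+b-d+1},&a+b\ge d-1,\\0,&\text{otherwise.}\end{cases}
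\end{aligned} \tag{2.2}
$$
Call a decoration $f$ of $\tau$ *reduced* if $f_S$ has degree less than $d_S$ in $x$ for all $S\in\tau$.

**2.4 Lemma.** *Let $f$ and $g$ be reduced decorations of $\sigma$ and $\tau$. Assume that $(f_S,g_S)_d$ is a constant whenever $S\in\sigma\cap\tau$ and $d_S^\sigma=d_S^\tau=d$. Then $\langle[\sigma;f],[\tau;g]\rangle=0$ if $\sigma\ne\tau$, and for $\sigma=\tau$*
$$
\langle[\tau;f],[\tau;g]\rangle=(-1)^{|\tau|}\,[x^{d_I}](f_Ig_I)\prod_{S\in\tau}(f_S,g_S)_{d_S}. \tag{2.3}
$$

**Proof.** We may assume that $\rho=\sigma\cup\tau$ is a tree, and we use induction on $|\rho|$. The case $\rho=\emptyset$ follows from (1.2).

Let $S$ be minimal in $\rho$ and put $d=|S|-2$. Then $d_S=d$ in each of the trees $\sigma,\tau$ that contains $S$. Integration over $X_S$ extracts $[x^d]F_S$, with $F_S$ as in (1.3). If $S$ lies in only one of the two trees, this coefficient is zero because the decorations are reduced.

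If $S$ lies in both, the coefficient is the constant $-(f_S,g_S)_d$. The remaining integral is the pairing of $[\sigma/S;f]$ and $[\tau/S;g]$ on $X_{I/S}$. The valencies of the other vertices are unchanged, so the induction hypothesis applies. ∎

**2.5 Proposition.** *The set $\mathcal B_n$ is a basis over $\mathbb Z$. The element of the dual basis belonging to $\mu=(\tau,a)$ is*
$$
\check\mu=(-1)^{|\tau|}\,\xi_{\tau*}\Big(x_I^{a_I^*}\prod_{S\in\tau}h_{a_S^*}(x_S,z_S)\Big). \tag{2.4}
$$

**Proof.** Lemma 2.4 and the first line of (2.2) give $\langle\nu,\check\mu\rangle=\delta_{\mu\nu}$. Both families are integral and have $|\mathcal B_n|$ elements, so both are bases. ∎

Now let $\mu=(\sigma,a)$ and $\nu=(\tau,b)$ have complementary degrees. If $\rho=\sigma\cup\tau$ is a tree, put
$$
w(I)=a_I^*+b_I^*,\qquad w(S)=(a_S^*+1)+(b_S^*+1)\quad(S\in\rho). \tag{2.5}
$$
Here $a^*$ is formed in $\sigma$ and $b^*$ in $\tau$, and a summand in parentheses is omitted if $S$ does not belong to the corresponding tree. For $S\in\sigma\cap\tau$ put
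$$
\epsilon_S=\begin{cases}1,&p_S\le\min(a_S^*,b_S^*),\\-1,&p_S>\max(a_S^*,b_S^*),\\0,&\text{otherwise.}\end{cases} \tag{2.6}
$$

**2.6 Theorem (Theorem A).** *If $\rho$ is a tree and $(\rho,w)$ is good, then*
$$
m^{\mu\nu}=(-1)^{|\sigma|+|\tau|}\,C(\rho,w)\prod_{S\in\sigma\cap\tau}\epsilon_S .
$$
*All other entries of the inverse Gram matrix vanish.*

**Proof.** The inverse Gram matrix is the Gram matrix of the dual basis, so $m^{\mu\nu}=\langle\check\mu,\check\nu\rangle$. Apply (1.3) and Lemma 2.2 to (2.4). On an edge belonging to only one tree, $F_S=h_{w(S)-1}$, and all its coefficients are $1$. On a common edge,
$$
F_S=(z-x)h_{a_S^*}h_{b_S^*}=\big(z^{a_S^*+1}-x^{a_S^*+1}\big)h_{b_S^*}.
$$
The first term contributes $1$ to the coefficient of $x^{p_S}z^{q_S}$ when $p_S\le b_S^*$. The second contributes $-1$ when $p_S>a_S^*$. The total is $\epsilon_S$. ∎

**2.7 Corollary.** *Let $\sigma$ be a tree and $\alpha=\prod_{S\in\sigma}D_S^{m_S}$, with all $m_S\ge1$, a monomial of any degree. Let $\nu=(\tau,b)\in\mathcal B_n$ have the same degree. Put $\rho=\sigma\cup\tau$, $w(I)=b_I^*$ and $w(S)=m_S+(b_S^*+1)$, omitting undefined summands. The coefficient of $\nu$ in $\alpha$ is zero unless $\rho$ is a tree and $(\rho,w)$ is good. In that case it equals*
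$$
(-1)^{|\tau|}C(\rho,w)\prod_{S\in\sigma\setminus\tau}(-1)^{p_S}\binom{m_S-1}{p_S}\prod_{S\in\sigma\cap\tau}(-1)^{p_S}\left[\binom{m_S-1}{p_S}+(-1)^{b_S^*}\binom{m_S-1}{q_S}\right].
$$

**Proof.** The coefficient is $\langle\alpha,\check\nu\rangle$. Apply Lemma 2.2. Here $F_S$ is $(z-x)^{m_S-1}$ on $\sigma\setminus\tau$, is $h_{b_S^*}$ on $\tau\setminus\sigma$, and is $(z-x)^{m_S-1}(z^{b_S^*+1}-x^{b_S^*+1})$ on $\sigma\cap\tau$. ∎

In top degree $\nu$ is the class of a point, and we recover Theorem 2.5 of [K].

## §3 A self-dual basis

**3.1 The basis.** Suppose that $2$ is invertible. For $0\le a\le d-1$ define
$$
e_{a,d}=\begin{cases}h_a,&2a<d,\\ \tfrac12(x^a+h_a),&2a=d,\\ x^a,&2a>d.\end{cases} \tag{3.1}
$$
For $\mu=(\tau,a)\in\mathcal B_n$ put
$$
\beta_\mu=\xi_{\tau*}\Big(x_I^{a_I}\prod_{S\in\tau}e_{a_S,d_S}(x_S,z_S)\Big). \tag{3.2}
$$
For $n\le5$ every $S\in\tau$ has $d_S=1$, so (3.2) makes sense over $\mathbb Z$. For even $n$ there is also the integral choice
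$$
\beta_\mu=\mu,\qquad \beta_{\mu^*}=(-1)^{|\tau(\mu)|}\check\mu\qquad\text{for }2\deg\mu<n-3. \tag{3.3}
$$
Both families are equivariant, meaning that $g\beta_\mu=\beta_{g\mu}$ for $g\in\mathbb S_{n-1}$. Both satisfy $\deg\beta_\mu=\deg\mu$.

**3.2 Lemma.** *We have $(e_{a,d},e_{b,d})_d=\delta_{a+b,d-1}$.*

**Proof.** Each pairing in (2.2) equals $\delta_{a+b,d-1}$, except for $(x^a,x^b)_d$ with $a+b=d$ and $(h_a,h_b)_d$ with $a+b\ge d$. In (3.1), $x^a$ is used only for $2a\ge d$, and $h_a$ only for $2a\le d$. An exception therefore arises only when $2a=2b=d$. There the pairing is $\frac14(-z+0+0+z)=0$. ∎

**3.3 Proof of Theorem B.** For the family (3.2), the stated Gram matrix follows from Lemmas 2.4 and 3.2. For (3.3) it follows from Proposition 2.5, because there is no middle degree when $n$ is even. By 1.4, both families are bases.

For the converse, let $n=2l+1\ge7$. Suppose that $2$ is not invertible in $R$ and that a basis as in the theorem exists. After reduction modulo a maximal ideal containing $2$, we may assume that $R$ is a field of characteristic $2$.

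Let $G$ be the $2$-group generated by $(12),(34),\dots,(2l-1\ 2l)$. It is normalized by $t=(35)(46)$. For $S=\{1,2,3,4\}$ consider the $G$-invariant class
$$
v=\xi_{\{S\}*}\big(x_S\,x_I^{l-3}\big).
$$
By (1.2) and (1.3), $\langle v,v\rangle=-(2l-5)$, which is $1$ in $R$. The sets $S$ and $tS=\{1,2,5,6\}$ do not form a tree, so $\langle v,tv\rangle=0$. We show that these two numbers would have to be equal.

Write $v=\sum v_\mu\beta_\mu$ and let $\theta\in\{1,t\}$. Then
$$
\langle v,\theta v\rangle=\sum_\mu v_\mu v_{\theta\mu^*}.
$$
The summand is constant on $G$-orbits, so we may restrict the sum to the $G$-fixed $\mu$. The involution $\mu\mapsto\theta\mu^*$ preserves this set and the summand. We may therefore restrict further to those $\mu$ with $\theta\mu^*=\mu$.

Let $\mu=(\tau,a)$ be such an element, and suppose that $\tau$ has a minimal member $T$. Since $|T|\ge3$, the image of $T$ under a generating transposition of $G$ meets $T$. This image belongs to $\tau$ and has the same size as $T$, so it equals $T$. Hence $T$ is a union of pairs $\{2i-1,2i\}$, and $|T|\ge4$ is even.

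Either $T=\{3,4,5,6\}$, or $T$ contains a point fixed by $t$. In both cases $\theta T\in\tau$ meets $T$, so $\theta T=T$. Therefore $a_T=a_T^*$, that is, $2a_T=|T|-3$. This is impossible for even $|T|$.

Thus only $\mu_0=(\emptyset,l-1)$ remains, and $\langle v,\theta v\rangle=v_{\mu_0}^2$ for both values of $\theta$. This is the required contradiction. ∎

The obstruction disappears if equivariance is dropped.

**3.4 Proposition.** *For every $n$, the lattice $H^*(\overline M_{0n},\mathbb Z)$ has an explicit homogeneous basis whose Gram matrix is a signed permutation matrix.*

**Proof.** Order the subsets of $I$ totally, refining inclusion. Let $\mathcal F$ be the set of fixed points of $*$. Let $\mathcal L$ be the set of $(\tau,a)\notin\mathcal F$ such that $a_S<a_S^*$ at the first vertex $S$ with $a_S\ne a_S^*$. Then $\mathcal B_n=\mathcal F\sqcup\mathcal L\sqcup\mathcal L^*$.

Take $\mu=(\sigma,a)$ and $\nu=(\tau,b)$ in $\mathcal F\cup\mathcal L$, and compute $\langle\mu,\nu\rangle$ by pruning in the chosen order, as in Lemma 2.4. Suppose that every set removed so far is common to both trees and satisfies $a_S=a_S^*=b_S=b_S^*$. The next set $S$ gives zero unless it is common. If it is common, then $2a_S,2b_S\le d_S-1$, so by (2.2) it gives zero unless both are equalities. The same reasoning applies at the root, with $d_I$ in place of $d_S-1$. Hence $\langle\mu,\nu\rangle=0$, except that $\langle\mu,\mu\rangle=(-1)^{|\tau(\mu)|}$ for $\mu\in\mathcal F$.

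Order $\mathcal L$ totally. For $\mu\in\mathcal L$ put
$$
\mu'=\check\mu-\lfloor m^{\mu\mu}/2\rfloor\,\mu-\sum_{\nu\in\mathcal L,\ \nu<\mu}m^{\mu\nu}\nu ,
$$
with coefficients given by Theorem 2.6. Then $\langle\mu',\nu\rangle=\delta_{\mu\nu}$ for $\nu\in\mathcal F\cup\mathcal L$. Moreover $\langle\mu',\nu'\rangle=0$ for $\mu\ne\nu$, and $\langle\mu',\mu'\rangle\in\{0,1\}$.

If the last number is $0$, the pair $\mu,\mu'$ has Gram matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. If it is $1$, the pair $\mu',\mu-\mu'$ has Gram matrix $\operatorname{diag}(1,-1)$. These pairs, together with $\mathcal F$, form the required basis. ∎

The choice of a root, on the other hand, cannot always be avoided.

**3.5 Proposition.** *Let $n\ge5$ be prime and let $g\in\mathbb S_n$ be an $n$-cycle. No homogeneous basis of $H^*(\overline M_{0n},\mathbb R)$ whose Gram matrix is a signed permutation matrix is permuted by $g$.*

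**Proof.** Since $n$ is an odd prime, a stable curve fixed by $g$ is smooth. The fixed points are thus the configurations $(1,\zeta,\dots,\zeta^{n-1})$, where $\zeta$ is a primitive $n$-th root of unity, taken up to inversion. The tangent space at such a point is the regular representation modulo $\mathfrak{sl}_2$, and has eigenvalues $\zeta^2,\dots,\zeta^{n-2}$.

Let $\chi_k$ be the trace of $g$ in degree $k$. All cohomology is algebraic, so the holomorphic Lefschetz formula [AB], applied to the sheaves of holomorphic forms, gives
$$
\sum_k\chi_ky^k=\sum_{\{\zeta,\zeta^{-1}\}}\ \prod_{j=2}^{n-2}\frac{1-y\zeta^j}{1-\zeta^j}.
$$
At $y=\zeta$ only one term survives, and it telescopes to $(1-\zeta^{n-1})/(1-\zeta^2)$. These $n-1$ values determine the polynomial:
$$
\sum_k\chi_ky^k=1+y^2+\dots+y^{n-3}.
$$
Apply the Hodge–Riemann relations for an invariant ample class. They show that the traces of $g$ on the positive and negative parts of the middle cohomology differ by $\sum_k(-1)^k\chi_k=(n-1)/2\ge2$.

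Suppose that a basis as stated exists, with Gram matrix $P$ in the middle degree. Then $P^2=1$, $P$ commutes with $g$, and the above difference is $\operatorname{tr}(gP)$. A basis vector contributing to this trace is fixed by $g^2$, hence by $g$. The number of fixed basis vectors is $\chi_{(n-3)/2}\le1$, a contradiction. ∎

We do not decide the corresponding question for composite $n$.

## §4 The diagonal

**4.1 Preliminaries.** Write $X=X_I=\overline M_{0n}$. For $S\subseteq I$ with $|S|\ge2$ let $V_S=\mathbb C^S/\mathbb C(1,\dots,1)$. Place the root at infinity. The coordinates $y_i$, $i\in S$, of the other marked points then define a map $M_{0n}\to\mathbb P(V_S)$. By [CP], these maps extend to a closed embedding
$$
X\hookrightarrow\prod_S\mathbb P(V_S).
$$
Let $0\to L_S\to V_S\otimes\mathcal O\to Q_S\to0$ be the pullback of the tautological sequence. For $S\subseteq U$, the projection $V_U\to V_S$ induces a map $L_U\to L_S$ and a surjection $Q_U\to Q_S$. We denote the surjection $Q_I\to Q_S$ by $\pi_S$.

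The section $y_i-y_j$ of $L_I^{-1}$ has divisor $\sum_{U\ni i,j}D_U$, whose class is $\psi_n$. Given a tree and a set $S$, there are $i,j\in S$ such that every member of the tree containing $i$ and $j$ contains $S$. It follows that $L_I\to L_S$ has divisor $\sum_{S\subseteq U\subset I}D_U$. In particular
$$
u_S:=-c_1(L_S)=\psi_n-\sum_{S\subseteq U\subset I}D_U. \tag{4.1}
$$

On $X\times X$, one prime or two primes indicate pullback from the first or second factor. Define
$$
\mathcal E=\big\{\phi\in\mathcal Hom(L_I',Q_I'')\ :\ \pi_S\phi\text{ vanishes along }D_S'\text{ for all }S\subset I\big\}.
$$
Let $s_S$ be the composition $L_S'\to V_S\otimes\mathcal O\to Q_S''$, and put $s=s_I$.

**4.2 Theorem (Theorem C).** *The sheaf $\mathcal E$ is locally free of rank $n-3$, and $s$ is a section of $\mathcal E$ whose zero scheme is the diagonal $\Delta$. Thus*
$$
0\to\Lambda^{n-3}\mathcal E^\vee\to\dots\to\mathcal E^\vee\to\mathcal O_{X\times X}\to\mathcal O_\Delta\to0
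$$
*is exact, and $[\Delta]=c_{n-3}(\mathcal E)$. The total Chern class is*
$$
c(\mathcal E)=\frac{(1+u_I')^{n-2}}{1+u_I'-u_I''}\ \prod_{S\subset I}\left(\frac{1+u_S'}{1+u_S'+D_S'}\right)^{|S|-1}\frac{1+u_S'+D_S'-u_S''}{1+u_S'-u_S''}. \tag{4.2}
$$

**Proof.** *Local form.* Work near a point $(p',p'')$. Let $\tau$ be the tree of $p'$, and let $t_U$ be a local equation of $D_U'$ for $U\in\tau$. For every $S$ put $t^S=\prod_{U\in\tau,\,U\supseteq S}t_U$.

The children $T$ of a vertex $S\in\hat\tau$ are disjoint subsets of $S$. Hence $V_S\to\bigoplus_TV_T$ is surjective, and so is $Q_S''\to\bigoplus_TQ_T''$. The kernel $K_S$ of the latter map is therefore locally free. Choosing local splittings, we obtain
$$
Q_S''=\bigoplus_{T\in\hat\tau,\ T\subseteq S}K_T\qquad(S\in\hat\tau),
$$
and $\pi_S$ becomes the projection onto these summands.

Trivialize $L_I'$. A section lies in $\mathcal E$ exactly when, for each $T$, its $K_T$-component is divisible by every $t_U$ with $T\subseteq U\in\tau$. The $t_U$ are pairwise coprime, so
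$$
\mathcal E=\bigoplus_{T\in\hat\tau}t^TK_T. \tag{4.3}
$$
This is locally free, of rank equal to $\operatorname{rk}Q_I=n-3$.

*The zero scheme.* By 4.1 we can trivialize the $L_S'$ so that $\pi_Ss=t^Ss_S$ for all $S$. Thus $s$ lies in $\mathcal E$. Write $s=\sum_Tt^T\tilde s_T$ with $\tilde s_T\in K_T$.

The ideal $\mathcal J$ of the zero scheme is generated by the coordinates of the $\tilde s_T$. By the closed embedding in 4.1, the ideal $\mathcal I_\Delta$ is generated by the coordinates of all the $s_S$. For $U\in\hat\tau$ we have
$$
s_U=\sum_{T\in\hat\tau,\ T\subseteq U}(t^T/t^U)\,\tilde s_T, \tag{4.4}
$$
and the quotients $t^T/t^U$ are regular. So $\tilde s_U$ is a component of $s_U$, which gives $\mathcal J\subseteq\mathcal I_\Delta$.

For arbitrary $S$, let $U$ be the smallest member of $\hat\tau$ containing $S$. Then $t^S=t^U$, so $s_S$ is the image of $s_U$ under $Q_U''\to Q_S''$. Now (4.4) gives $\mathcal I_\Delta\subseteq\mathcal J$.

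The codimension of $\Delta$ equals the rank of $\mathcal E$, so the section is regular. This proves the exactness of the Koszul complex and the formula for $[\Delta]$.

*The Chern class.* Start from $\mathcal Hom(L_I',Q_I'')=Q_I''(u_I')$ and impose the conditions defining $\mathcal E$ one at a time, larger sets first. Each intermediate sheaf has the local form (4.3), using only the sets already treated.

When $S$ is reached, this local form shows that near $D_S'$ the image of the current sheaf under $\pi_S$ is
$$
Q_S''\Big(u_I'-\sum_{S\subset U\subset I}D_U'\Big)=Q_S''(u_S'+D_S').
$$
The quotient of the current sheaf by the next one is the restriction of this bundle to $D_S'$. Hence, in $K$-theory,
$$
[\mathcal E]=[Q_I''(u_I')]+\sum_{S\subset I}\big([Q_S''(u_S')]-[Q_S''(u_S'+D_S')]\big).
$$
Since $c(Q_S''(y))=(1+y)^{|S|-1}/(1+y-u_S'')$, formula (4.2) follows. ∎

**4.3 Remark.** On $\Delta$ the bundle $\mathcal E$ restricts to the tangent bundle. There (4.2) becomes the formula for $c(T_X)$ given in [Ch], §3.

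We next treat the small diagonal $\Delta_r\subseteq X_I^r$ for $r\ge2$. A second subscript $j$ indicates pullback from the $j$-th factor, and $\mathbf x_S=(x_{S,1},\dots,x_{S,r})$.

**4.4 Theorem.** *With the sum running over all trees on $I$,*
$$
[\Delta_r]=\sum_\tau(-1)^{|\tau|}\,(\xi_\tau^{\times r})_*\Big(h_{(r-1)d_I}(\mathbf x_I)\prod_{S\in\tau}h_{(r-1)d_S-1}(\mathbf x_S,z_{S,1})\Big). \tag{4.5}
$$

**Proof.** We use induction on $|I|$. Take basis elements $\mu_1,\dots,\mu_r$ with trees $\sigma_1,\dots,\sigma_r$, and put $\Sigma=\bigcup_j\sigma_j$. We must show that the right side pairs with $\mu_1\otimes\dots\otimes\mu_r$ to give $\int\mu_1\cdots\mu_r$.

First observe that $\tau$ contributes zero if it has a minimal member $T$ such that no member of $\Sigma$ is a subset of $T$. Indeed, integration over $X_T^r$ requires degree $rd_T$ in $\mathbf x_T$, while at most $(r-1)d_T-1$ is available.

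If $\Sigma=\emptyset$, only $\tau=\emptyset$ contributes. For $\mu_j=x_I^{a_j}$ its contribution is $1$ if $\sum a_j=|I|-2$ and $0$ otherwise, as required.

Now let $S$ be minimal in $\Sigma$. Put $d=|S|-2$ and $J=\{j:S\in\sigma_j\}$. For $j\in J$, let $a_j\le d-1$ be the exponent of $x_S$ in $\mu_j$. By the observation, a contributing $\tau$ has no member strictly inside $S$. It must contain $S$, since otherwise pruning $S$ in a factor $j\in J$ gives $[x^d]x^{a_j}=0$.

The trees having $S$ as a minimal member correspond to all trees on $I/S$. By induction, their terms add up to the pushforward from $D_S^r=X_S^r\times X_{I/S}^r$ of
$$
-h_{(r-1)d-1}(\mathbf x_S,z_{S,1})\cdot[\Delta_r\subseteq X_{I/S}^r].
$$
The last factor identifies all the $z_{S,j}$ with one class $z$ on $X_{I/S}$.

For $j\notin J$, the restriction of $\mu_j$ to $D_S$ is the pullback of a class $\bar\mu_j$ on $X_{I/S}$, possibly zero. For $j\in J$, the class $\mu_j$ is the pushforward from $D_S$ of $x_S^{a_j}\bar\mu_j$, for a class $\bar\mu_j$ on $X_{I/S}$. Its restriction is $(z_S-x_S)x_S^{a_j}\bar\mu_j$. So both numbers to be compared are integrals over $X_{I/S}$ of $\prod_j\bar\mu_j$ times a polynomial in $z$. With $k=|J|\ge1$ and $A=\sum_{j\in J}a_j$, it suffices to prove
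$$
-[x_1^d\cdots x_r^d]\ h_{(r-1)d-1}(x_1,\dots,x_r,z)\prod_{j\in J}(z-x_j)x_j^{a_j}=[x^d]\,(z-x)^{k-1}x^A .
$$

By homogeneity we may put $z=1$. Expand the product on the left. A term using $i$ of the factors $-x_j$ has degree $A+i$, and all its exponents are at most $d$. The complementary monomial occurs in $h_{(r-1)d-1}$ exactly when $i>d-A$. The left side is therefore
$$
-\sum_{i>d-A}(-1)^i\binom ki=(-1)^{d-A}\binom{k-1}{d-A},
$$
which equals the right side. ∎

## §5 Applications to Frobenius manifolds and quantum cohomology

**5.1 Tensor products.** We work over a ground ring containing $\mathbb Q$ and any Novikov variables needed. Signs follow the Koszul rule.

A formal Frobenius manifold $(H,\eta,\Phi)$ is equivalent to a genus zero cohomological field theory [KM, KMK]. This is a family of equivariant maps $\Omega_n:H^{\otimes n}\to H^*(\overline M_{0n})$. The restriction of $\Omega_n$ to a stratum is the product of the maps at the vertices, contracted along the edges by $\eta^{-1}$.

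For a class $\alpha$ on $\overline M_{0n}$ put $Y(\alpha)=\int\alpha\,\Omega_n$, and write $Y_n=\int\Omega_n$. Then $\Phi(\gamma)=\sum_{n\ge3}Y_n(\gamma^{\otimes n})/n!$. For a stratum $\alpha$, the form $Y(\alpha)$ is a contraction of Taylor coefficients of $\Phi$. Decorated strata reduce to strata by the formula for $\psi$-classes in 4.1.

The tensor product of two theories is defined by the cup product of their classes. By Behrend's product formula [B], the theory of $V\times W$ is the tensor product of the theories of $V$ and $W$.

**5.2 Corollary.** *The correlation functions of the tensor product of two theories are*
$$
Y_n=\sum_{\mu\in\mathcal B_n}(-1)^{|\tau(\mu)|}\,Y'(\beta_\mu)\otimes Y''(\beta_{\mu^*})=\sum_{\mu,\nu\in\mathcal B_n}m^{\mu\nu}\,Y'(\mu)\otimes Y''(\nu),
$$
*with $\beta_\mu$ given by (3.2) and $m^{\mu\nu}$ by Theorem 2.6.*

**Proof.** Expand $\int\Omega_n'\Omega_n''$ in the bases $(\beta_\mu)$ and $\mathcal B_n$. ∎

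This proves the Corollary of the introduction.

Now take $r\ge2$ theories. Let $(H,\eta,\Phi)$ be their tensor product, and let $\Omega^\boxtimes_n:H^{\otimes n}\to H^*(\overline M_{0n}^{\,r})$ be the external product of their classes. Let $s(z)$ be an even formal series in $\gamma\in H$, without constant term and with coefficients in $H[z]$. Define $M(s)$ by requiring, for all $\delta\in H$,
$$
\eta(M(s),\delta)=\eta(s(z),\delta)+\sum_{k\ge2}\frac{z^{(r-1)(k-1)}}{k!}\int_{\overline M_{0,k+1}^{\,r}}\frac{\Omega^\boxtimes_{k+1}\big(s(-\psi_{1,1}),\dots,s(-\psi_{k,1}),\delta\big)}{\prod_{j=1}^r(z-\psi_{k+1,j})}.
$$
The denominators are expanded in $z^{-1}$. Each integral splits into products of correlators of the separate factors.

**5.3 Corollary.** *There is a unique $s$ with $M(s)=\gamma+O(z^{-1})$. For this $s$,*
$$
M(s)=\gamma+z^{-1}\operatorname{grad}\Phi(\gamma)+O(z^{-2}).
$$

**Proof.** With $d=k-2$ we have
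$$
\frac{z^{(r-1)(k-1)}}{\prod_j(z-x_j)}=h_{(r-1)d-1}(x_1,\dots,x_r,z)+z^{-1}h_{(r-1)d}(x_1,\dots,x_r)+O(z^{-2}).
$$
The condition on $s$ says that $s$ equals $\gamma$ minus the polynomial part of the terms with $k\ge2$. Iteration determines $s$ uniquely as a sum over rooted trees, with the factor $-h_{(r-1)d-1}$ at each vertex.

Taking the coefficient of $z^{-1}$ in $M(s)$ attaches such trees to a root vertex with the factor $h_{(r-1)d}$. By the restriction property in 5.1, the part of degree $n-1$ in $\gamma$ of this coefficient, paired with $\delta$, is the integral of $\Omega_n^\boxtimes(\gamma,\dots,\gamma,\delta)/(n-1)!$ against the right side of (4.5). By Theorem 4.4 it equals $Y_n(\gamma,\dots,\gamma,\delta)/(n-1)!$. The sum over $n$ is $\eta(\operatorname{grad}\Phi,\delta)$. ∎

This statement has the shape of the reconstruction theorems of Iritani, Ciocan-Fontanine–Kim and Givental (see [Gi] and the references there). Here it comes from an identity of cycles, and it needs neither a unit nor a divisor equation.

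**5.4 Examples.** For $n\le6$, formula (3.2) gives $\beta_\mu=\mu$, in agreement with [K], 4.1.

For $n=7$, exactly $15$ of the $213$ basis elements change. For each $S$ with $|S|=4$ let $\mu=D_S\psi_7$, so that $\mu^*=\xi_{\{S\}*}x_S$. The Gram matrix of the pair $\mu,\mu^*$ and its inverse are
$$
\begin{pmatrix}0&-1\\-1&-1\end{pmatrix},\qquad\begin{pmatrix}1&-1\\-1&0\end{pmatrix}.
$$
The entry $m^{\mu\mu}=1$ is the case $p_S=2$, $q_S=1$, $\epsilon_S=-1$ of Theorem A. We find $\beta_\mu=\mu$ and $\beta_{\mu^*}=\mu^*-\frac12\mu$. The seven-point function of a tensor product is therefore
$$
Y_7=\sum_{\mu\in\mathcal B_7}(-1)^{|\tau(\mu)|}\,Y'(\mu)\otimes Y''(\mu^*)+\sum_{S\subset\{1,\dots,6\},\ |S|=4}Y'(D_S\psi_7)\otimes Y''(D_S\psi_7).
$$
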